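# A short proof of the Bernstein–von Mises theorem for the Pitman–Yor process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Bernstein–von Mises theorem of Franssen and van der Vaart for the Pitman–Yor posterior, including its uniform and almost sure forms. The proof rests on one identity: the centred posterior is a conditional expectation of ordinary multiplier and empirical processes. Jensen's inequality then gives both the Lindeberg condition and asymptotic equicontinuity. We also show that the theorem's hypothesis on the prior is equivalent to the Donsker property for the base measure.

## 1. The theorem

Let $0\le\sigma<1$ and $M>-\sigma$, and let $G$ be an atomless probability measure. The Pitman–Yor law $\mathrm{PY}(\sigma,M,G)$ is the law of
$$\sum_{k\ge1}V_k\prod_{j<k}(1-V_j)\,\delta_{\theta_k},$$
where $V_k\sim\mathrm{Beta}(1-\sigma,M+k\sigma)$ and $\theta_k\sim G$ are all independent. We use it as the prior for the distribution of a sample $X_1,\dots,X_n$. Throughout, $P$ is a draw from the posterior and $E_n$ is expectation given the data.

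The data are in fact i.i.d. from $P_0=(1-\lambda)P_0^d+\lambda P_0^c$, with $P_0^d$ discrete and $P_0^c$ atomless. Let $\mathbb P_n$ be the empirical measure, $K_n$ the number of distinct observations, and $\tilde{\mathbb P}_n$ the uniform distribution on them. Put
$$m_n=\mathbb P_n+\frac{\sigma K_n}{n}(G-\tilde{\mathbb P}_n),\qquad H=\frac{(1-\lambda)P_0^d+(1-\sigma)\lambda P_0^c}{1-\sigma\lambda},$$
and
$$\begin{aligned}
L={}&\sqrt{1-\lambda}\,\mathbb G_{P_0^d}+\sqrt{(1-\sigma)\lambda}\,\mathbb G_{P_0^c}+\sqrt{\sigma(1-\sigma)\lambda}\,\mathbb G_G\\
&+\sqrt{\sigma\lambda(1-\sigma\lambda)}\,(H-G)Z_1+\sqrt{\frac{(1-\sigma)\lambda(1-\lambda)}{1-\sigma\lambda}}\,(P_0^c-P_0^d)Z_2 .
\end{aligned}$$
The three Brownian bridges and the standard normal variables $Z_1,Z_2$ are independent. Terms with coefficient zero are omitted.

Write $Rf=\int f\,dR$ and $\|z\|_{\mathcal F}=\sup_{f\in\mathcal F}|zf|$. Let $\mathrm{BL}_1$ be the set of 1-Lipschitz maps $h:\ell^\infty(\mathcal F)\to[0,1]$, and set
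$$d_n(\mathcal F)=\sup_{h\in \mathrm{BL}_1}\bigl|E_nh\bigl(\sqrt n(P-m_n)\bigr)-Eh(L)\bigr|.$$

**Theorem 1** (Franssen and van der Vaart [1, Theorem 1]).

**(a)** If $\mathcal F\subset L_2(P_0+G)$ is finite, then $d_n(\mathcal F)\to0$ almost surely.

**(b)** Suppose that $\mathcal F$ is $P_0$-Donsker and that the $\mathrm{PY}(\sigma,\sigma,G)$ process satisfies the central limit theorem in $\ell^\infty(\mathcal F)$. Then $L$ has a tight version in $\ell^\infty(\mathcal F)$, and $d_n(\mathcal F)\to0$ in outer probability.

**(c)** If in addition $P_0^*\|f-P_0f\|_{\mathcal F}^2<\infty$, then $d_n(\mathcal F)\to0$ outer almost surely.

The second hypothesis in (b) means that $n^{-1/2}\sum_{i\le n}(Q_i-G)$ converges to a tight limit for i.i.d. $Q_i\sim\mathrm{PY}(\sigma,\sigma,G)$. For $\sigma=0$ we read $\mathrm{PY}(0,0,G)$ as the law of $\delta_{\theta_1}$.

### Previous work

Lo [4, 5] treated the Dirichlet process, $\sigma=0$. James [3] treated atomless $P_0$ and VC-graph classes with square-integrable envelope. Zhang and Hu [8] proved an analogue for normalized generalized gamma priors.

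The only proof of Theorem 1 in full that I know of is that of [1]. It follows James in writing $P=R_nS_n+(1-R_n)Q_n$, and proves three separate limit theorems: for the beta variable $R_n$, for the Dirichlet-weighted measure $S_n$, and for the Pitman–Yor process $Q_n$. Two of these are functional limit theorems. They are combined using a uniform law of large numbers for the distinct observations, which rests on a Glivenko–Cantelli preservation theorem. Bounded and unbounded $K_n$ are treated separately.

### What is new

We replace that decomposition by an exact identity for the whole normalized posterior (Proposition 2). After it, we need one scalar Lindeberg argument and one approximation by a finite net. There are no limit theorems for separate pieces, no uniform law of large numbers, and no cases according to $K_n$ or $\lambda$. The five terms of $L$ come from the single variance formula (7).

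The argument also shows that the hypothesis on $\mathrm{PY}(\sigma,\sigma,G)$ says exactly that $\mathcal F$ is $G$-Donsker (Lemma 3). It needs neither $M>0$ nor a $G$-square-integrable envelope. Both are used in Lemma 10 of the arXiv version of [1], although the theorem does not assume them.

Three ingredients are borrowed. Splitting a Pitman–Yor process into independent pieces comes from James [3]. Completing gamma variables to exponential ones and applying Jensen's inequality is used for the piece $S_n$ in [1, Lemma 11]. The elementary bound (6) follows [1, Lemma 7].

## 2. Conventions and standard facts

We use the conventions of [7]. Expectations of nonmeasurable quantities are outer expectations, on the product space on which the variables are constructed. For an $R$-Donsker class, $\|\delta_x-R\|_{\mathcal F}<\infty$ for every $x$. The diagonal of the sample space is measurable, as is implicit in speaking of ties.

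Every conditional expectation below is an integral over some coordinates of a product space. Jensen's inequality for a supremum norm therefore holds with outer expectations: integrate a measurable majorant of the norm over the same coordinates.

### Pitman–Yor processes

**(P1) Prediction rule** [6]. Suppose that $r$ draws from $Q\sim\mathrm{PY}(\sigma,t,G)$ show the distinct values $z_1,\dots,z_k$ with multiplicities $N_1,\dots,N_k$. Then the next draw has conditional law
$$\frac{\sum_j(N_j-\sigma)\delta_{z_j}+(t+\sigma k)G}{t+r}.$$
The first two draws give
$$E\,Qf=Gf,\qquad \operatorname{Var}Qf=\frac{1-\sigma}{1+t}\operatorname{Var}_Gf. \tag{1}$$

**(P2) Posterior** [6, Corollary 20]. If the distinct observations $\tilde X_j$ have multiplicities $N_j$, then $P$ is distributed as $\sum_{j=1}^{K_n}D_j\delta_{\tilde X_j}+D_0Q$. Here
$$(D_1,\dots,D_{K_n},D_0)\sim\mathrm{Dir}(N_1-\sigma,\dots,N_{K_n}-\sigma,M+\sigma K_n)$$
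is independent of $Q\sim\mathrm{PY}(\sigma,M+\sigma K_n,G)$. As in [1], "the posterior" means this version.

**(P3) Additivity** (see [3, Proposition 4.1] and [2, Proposition 14.35]). If $Q_i\sim\mathrm{PY}(\sigma,t_i,G)$ with $t_i>0$, and $W\sim\mathrm{Dir}(t_1,\dots,t_n)$, are independent, then $\sum_iW_iQ_i\sim\mathrm{PY}(\sigma,t,G)$ with $t=\sum_it_i$.

This follows directly from (P1). Sample from the mixture by drawing a label $i$ from $W$ and then a point from $Q_i$. If $r_i$ of the first $r$ labels equal $i$, the next label is $i$ with probability $(t_i+r_i)/(t+r)$. The factor $t_i+r_i$ cancels the denominator in (P1) for $Q_i$. The $Q_i$ share no atoms, so summing over $i$ gives the rule (P1) with parameter $t$, and this rule determines the law.

### Empirical processes

Let $Y_i$ be i.i.d. with law $R$, and let $\mathcal F\subset L_2(R)$ satisfy $\|\delta_x-R\|_{\mathcal F}<\infty$ for all $x$. Independently, let $\xi_i$ be i.i.d. with mean zero and finite third absolute moment. Put
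$$\mathcal F^R_\varepsilon=\{f-g:f,g\in\mathcal F,\ \operatorname{Var}_R(f-g)<\varepsilon^2\},$$
$$u_n^R(\varepsilon)=\frac1{\sqrt n}E\Bigl\|\sum_{i\le n}(\delta_{Y_i}-R)\Bigr\|_{\mathcal F^R_\varepsilon},\qquad
v_n^R(\varepsilon)=\frac1{\sqrt n}E_\xi\Bigl\|\sum_{i\le n}\xi_i(\delta_{Y_i}-R)\Bigr\|^*_{\mathcal F^R_\varepsilon}.$$
The star denotes the least measurable majorant, and $E_\xi$ integrates over the $\xi_i$ only. We use the following textbook facts about i.i.d. samples. The proof in [1] relies on the same multiplier theory.

**(E1)** $\mathcal F$ is $R$-Donsker if and only if it is totally bounded for the standard deviation semimetric and $\lim_{\varepsilon\downarrow0}\limsup_nu_n^R(\varepsilon)=0$. In that case $E\|\delta_{Y_1}-R\|_{\mathcal F}<\infty$. [7, Corollaries 2.3.12 and 2.3.13]

**(E2)** If $\mathcal F$ is $R$-Donsker, then $\lim_{\varepsilon\downarrow0}\limsup_nEv_n^R(\varepsilon)=0$. [7, Lemma 2.9.1 and the proof of Theorem 2.9.2]

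**(E3)** If also $E\|\delta_{Y_1}-R\|^2_{\mathcal F}<\infty$, then $\lim_{\varepsilon\downarrow0}\limsup_nv_n^R(\varepsilon)=0$ almost surely. [7, Corollary 2.9.9 and the proof of Theorem 2.9.7]

## 3. The posterior as a conditional expectation

Fix the data. Let $a_i=1-\sigma$ if $X_i$ is the first occurrence of its value, and $a_i=1$ otherwise. Put
$$s=\frac{M+\sigma K_n}{n}.$$
We take $n\ge M/(1-\sigma)$, so that $0<s\le1$. Note that $\sum_i(a_i+s)=n+M$.

Take independent $(A_1,\dots,A_n,B_1,\dots,B_n)\sim\mathrm{Dir}(a_1,\dots,a_n,s,\dots,s)$ and $Q_1,\dots,Q_n\sim\mathrm{PY}(\sigma,s,G)$. We can realize the posterior as
$$P=\sum_{i=1}^n(A_i\delta_{X_i}+B_iQ_i). \tag{2}$$
Indeed, summing the $A_i$ over equal observations, and summing all the $B_i$, gives the Dirichlet vector in (P2). The proportions $B_i/\sum_jB_j$ are $\mathrm{Dir}(s,\dots,s)$ and independent of that vector, so (P3) supplies the process $Q$ in (P2).

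The posterior mean is
$$\bar P_n=\frac1{n+M}\sum_{i=1}^n(a_i\delta_{X_i}+sG)=\frac{nm_n+MG}{n+M}.$$

**Proposition 2.** On an extension of the probability space there are independent variables $\xi_i,\eta_i,Y_i$ $(i\le n)$, with $\xi_i+1$ and $\eta_i+1$ standard exponential and $Y_i\sim G$, such that
$$(n+M)(P-\bar P_n)=E_n\Bigl[\sum_{i=1}^n\bigl\{\xi_i\delta_{X_i}+\eta_i\delta_{Y_i}+s(\delta_{Y_i}-G)\bigr\}\Bigm|A,B,Q_1,\dots,Q_n\Bigr]. \tag{3}$$
Consequently, for every class $\mathcal C$ with a $G$-integrable envelope,
$$(n+M)E_n\|P-\bar P_n\|_{\mathcal C}\le E_\xi\Bigl\|\sum_i\xi_i\delta_{X_i}\Bigr\|_{\mathcal C}+E\Bigl\|\sum_i\eta_i\delta_{Y_i}\Bigr\|_{\mathcal C}+E\Bigl\|\sum_i(\delta_{Y_i}-G)\Bigr\|_{\mathcal C}. \tag{4}$$

*Proof.* Take further independent variables
$$T\sim\mathrm{Gamma}(n+M),\qquad \alpha_i'\sim\mathrm{Gamma}(1-a_i),\qquad \beta_i'\sim\mathrm{Gamma}(1-s),$$
where $\mathrm{Gamma}(0)$ is the point mass at $0$. Using independent uniform variables, draw $Y_i$ from $Q_i$.

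By the usual gamma–Dirichlet relation, $\alpha_i=TA_i$ and $\beta_i=TB_i$ are independent gamma variables with shapes $a_i$ and $s$. Hence
$$\xi_i=\alpha_i+\alpha_i'-1,\qquad \eta_i=\beta_i+\beta_i'-1$$
and $Y_i$ have the stated joint law.

Now integrate the sum in (3) in three steps. Integrating out the $\alpha_i'$ and $\beta_i'$ gives
$$\sum_i\{(\alpha_i-a_i)\delta_{X_i}+\beta_i\delta_{Y_i}-sG\}.$$
Integrating out the draws $Y_i$ gives
$$\sum_i\{(\alpha_i-a_i)\delta_{X_i}+\beta_iQ_i-sG\}=TP-(n+M)\bar P_n. \tag{5}$$
Integrating out $T$ gives $(n+M)(P-\bar P_n)$. This proves (3). Jensen's inequality and $s\le1$ give (4). ∎

The right side of (4) involves neither $\sigma$, $M$ nor $K_n$.

Finally, we may centre at $\bar P_n$ instead of $m_n$. Since $m_n-G=n^{-1}\sum_ia_i(\delta_{X_i}-G)$, a class $\mathcal F$ with a $(P_0+G)$-integrable envelope $F$ satisfies
$$\sqrt n\,\|\bar P_n-m_n\|_{\mathcal F}=\frac{|M|\sqrt n}{n+M}\|m_n-G\|_{\mathcal F}\le\frac{|M|\sqrt n}{n+M}(\mathbb P_nF+GF)\to0\quad\text{a.s.}$$
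Such an envelope clearly exists in (a), and Section 5 shows that it exists in (b) and (c). From now on we therefore replace $\sqrt n(P-m_n)$ in the definition of $d_n$ by
$$L_n=\sqrt n(P-\bar P_n).$$

## 4. Finite classes: proof of (a)

**The mean.** Let $S$ be the set of atoms of $P_0$. Almost surely the observations outside $S$ are distinct. So for $P_0$-integrable $g\ge0$ and finite $S'\subset S$,
$$\mathbb P_n(g1_{S^c})\le\frac{K_n}n\tilde{\mathbb P}_ng\le\frac1n\sum_{x\in S'}g(x)+\mathbb P_n(g1_{(S')^c}). \tag{6}$$
Let $n\to\infty$ and then $S'\uparrow S$. The middle term tends to $\lambda P_0^cg$ almost surely. Hence $s\to\sigma\lambda$ and, for each $g\in L_1(P_0+G)$,
$$\bar P_ng\to mg\quad\text{a.s.},\qquad\text{where }m=(1-\sigma\lambda)H+\sigma\lambda G.$$

**The variance of the limit.** The formula for the variance of a two-component mixture, applied to $m$ and then to $H$, gives
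$$\begin{aligned}
\operatorname{Var}_mf={}&(1-\lambda)\operatorname{Var}_{P_0^d}f+(1-\sigma)\lambda\operatorname{Var}_{P_0^c}f+\sigma\lambda\operatorname{Var}_Gf\\
&+\sigma\lambda(1-\sigma\lambda)(Hf-Gf)^2+\frac{(1-\sigma)\lambda(1-\lambda)}{1-\sigma\lambda}(P_0^cf-P_0^df)^2 .
\end{aligned}$$
Comparing with the definition of $L$, we obtain
$$\operatorname{Var}Lf=\operatorname{Var}_mf-\sigma^2\lambda\operatorname{Var}_Gf. \tag{7}$$

**The central limit theorem.** Fix a data sequence along which $s\to\sigma\lambda$, and $\mathbb P_ng\to P_0g$ and $\bar P_ng\to mg$ for every product $g$ of two members of $\mathcal F\cup\{1\}$. Almost every sequence qualifies. By the Cramér–Wold device it suffices to show that $L_nf\rightsquigarrow Lf$ for each $f$ in the linear span of $\mathcal F\cup\{1\}$. Both processes vanish on constants, so we may assume $mf=0$.

Evaluate (5) at $f$ and divide by $\sqrt n$:
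$$U_n=\frac1{\sqrt n}\sum_{i=1}^n\bigl\{(\alpha_i-a_i)f(X_i)+(\beta_iQ_if-sGf)\bigr\}.$$
This is a sum of $2n$ independent centred terms. By (1) and $E\beta_i^2=s(s+1)$,
$$\operatorname{Var}(\beta_iQ_if)=s\,(Gf^2-\sigma\operatorname{Var}_Gf).$$
Therefore, by (7),
$$\operatorname{Var}U_n=\frac{n+M}n\bar P_nf^2-\sigma s\operatorname{Var}_Gf\longrightarrow\operatorname{Var}Lf .$$

By the proof of Proposition 2, the variables $\alpha_i-a_i$ and $\beta_iQ_if-sGf$ are conditional expectations of $\xi_i$ and of $\eta_if(Y_i)+s(f(Y_i)-Gf)$, respectively. So their squares are bounded by conditional expectations of
$$\xi_i^2\qquad\text{and}\qquad\bigl(|\eta_if(Y_i)|+|f(Y_i)-Gf|\bigr)^2 .$$
These two variables are integrable, and their laws do not depend on $n$ or $i$. The squares are thus uniformly integrable. Moreover $\mathbb P_nf^2$ converges, which implies $\max_{i\le n}f(X_i)^2/n\to0$. Lindeberg's condition follows, and $U_n\rightsquigarrow Lf$.

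Finally, (5) gives
$$L_nf=\frac nT\Bigl(U_n-\frac{T-(n+M)}{\sqrt n}\,\bar P_nf\Bigr).$$
Here $T$ has mean and variance $n+M$, and $\bar P_nf\to mf=0$. Slutsky's lemma gives $L_nf\rightsquigarrow Lf$. ∎

## 5. Infinite classes: proof of (b) and (c)

**Lemma 3.** Suppose that $\|\delta_x-\delta_y\|_{\mathcal F}<\infty$ for all $x,y$, as holds when $\mathcal F$ is $P_0$-Donsker. Then $\mathrm{PY}(\sigma,\sigma,G)$ satisfies the central limit theorem in $\ell^\infty(\mathcal F)$ if and only if $\mathcal F$ is $G$-Donsker.

*Proof.* Let $Q_i$ be i.i.d. $\mathrm{PY}(\sigma,\sigma,G)$. Let $\vartheta_i$ be the first atom in the stick-breaking series of $Q_i$, and draw $Y_i$ from $Q_i$. Both $\vartheta_i$ and $Y_i$ have law $G$. The weight of $\vartheta_i$ has mean $c=(1-\sigma)/(1+\sigma)>0$, so
$$E[Q_i-G\mid\vartheta_i]=c(\delta_{\vartheta_i}-G),\qquad E[\delta_{Y_i}-G\mid Q_i]=Q_i-G .$$
By Jensen's inequality, $Q_if$ is square integrable if and only if $f\in L_2(G)$, and
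$$c\,E\Bigl\|\sum_{i\le n}(\delta_{\vartheta_i}-G)\Bigr\|_{\mathcal C}\le E\Bigl\|\sum_{i\le n}(Q_i-G)\Bigr\|_{\mathcal C}\le E\Bigl\|\sum_{i\le n}(\delta_{Y_i}-G)\Bigr\|_{\mathcal C}. \tag{8}$$

The central limit theorem for the $Q_i$ says that the functions $Q\mapsto Qf$ form a Donsker class, so (E1) applies to both properties in the lemma. Under either one, (8) with $n=1$ and $\mathcal C=\mathcal F$ shows that $Q_1-G$ and $\delta_{\vartheta_1}-G$ are almost surely bounded on $\mathcal F$. By the assumption on $\mathcal F$, $\delta_x-G$ is then bounded for every $x$.

By (1), the two standard deviation semimetrics differ by the factor $\sqrt c$. By (8) with $\mathcal C=\mathcal F_\varepsilon^G$, the criterion in (E1) therefore holds for one class exactly when it holds for the other. ∎

Now assume the hypotheses of (b), so that $\mathcal F$ is Donsker for both $P_0$ and $G$. Subtracting constants, we may assume that $P_0f=0$ for all $f\in\mathcal F$. Then, for any $x$,
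$$\|G\|_{\mathcal F}\le\|\delta_x-P_0\|_{\mathcal F}+\|\delta_x-G\|_{\mathcal F}<\infty .$$
By (E1), $\mathcal F$ has a $P_0$-integrable envelope and a $G$-integrable envelope. Their minimum is the envelope required in Section 3. Also, $\mathcal F$ is totally bounded in $L_2(P_0)$ and in $L_2(G)$, hence for the $L_2(P_0+G)$ semimetric $\rho$. Put
$$\mathcal F_\varepsilon=\{f-g:f,g\in\mathcal F,\ \rho(f,g)<\varepsilon\}\subset\mathcal F^{P_0}_\varepsilon\cap\mathcal F^G_\varepsilon .$$

**Equicontinuity.** Apply (4) with $\mathcal C=\mathcal F_\varepsilon$. In its middle term write $\delta_{Y_i}=(\delta_{Y_i}-G)+G$, and use $E|\sum_i\eta_i|\le\sqrt n$ and $\|G\|_{\mathcal F_\varepsilon}\le\varepsilon$. This gives
$$E_n\|L_n\|_{\mathcal F_\varepsilon}\le r_n(\varepsilon):=\frac n{n+M}\Bigl(v_n^{P_0}(\varepsilon)+Ev_n^G(\varepsilon)+\varepsilon+u_n^G(\varepsilon)\Bigr), \tag{9}$$
where $v_n^{P_0}$ is evaluated at the data and the other terms are deterministic. By (E1) and (E2),
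$$\lim_{\varepsilon\downarrow0}\limsup_nE\,r_n(\varepsilon)=0. \tag{10}$$
Under the hypothesis of (c), fact (E3) also gives
$$\lim_{\varepsilon\downarrow0}\limsup_nr_n(\varepsilon)=0\quad\text{a.s.} \tag{11}$$

**The limit is tight.** For finite $\mathcal C\subset\mathcal F_\varepsilon$, part (a), inequality (9) and Fatou's lemma give
$$E\|L\|_{\mathcal C}\le\liminf_nE\,r_n(\varepsilon).$$
By (10) and monotone convergence, $L$ is almost surely uniformly $\rho$-continuous on a countable dense subset of $\mathcal F$. Its continuous extension is a version of $L$, because $\operatorname{Var}L(f-g)\le\rho(f,g)^2$ by (7). This version is tight since $\mathcal F$ is totally bounded, and it satisfies $E\|L\|_{\mathcal F_\varepsilon}\to0$ as $\varepsilon\downarrow0$.

**Conclusion.** Choose a map $\pi:\mathcal F\to\mathcal F$ with finite range such that $\rho(f,\pi f)<\varepsilon$ for all $f$. For $h\in\mathrm{BL}_1$ and $z=L_n$ or $z=L$, we have $|h(z)-h(z\circ\pi)|\le\|z\|_{\mathcal F_\varepsilon}$. Hence
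$$d_n(\mathcal F)\le d_n(\pi\mathcal F)+r_n(\varepsilon)+E\|L\|_{\mathcal F_\varepsilon}.$$
The right side is a measurable function of the data, and its first term tends to zero almost surely by (a). Let $n\to\infty$ and then $\varepsilon\downarrow0$ along a sequence. Markov's inequality and (10) give (b), and (11) gives (c). ∎

**Remark (varying parameters).** The lemmas of [1] also allow the type to depend on $n$, and so does this proof. Let $\sigma_n\in[0,1)$ tend to $\sigma\in[0,1]$, let $-\sigma_n<M_n=o(\sqrt n)$, and in (b) and (c) assume that $\mathcal F$ is Donsker for $P_0$ and $G$. The only change is that $s$ may exceed $1$, although eventually $s\le2$. In Proposition 2, complete $\alpha_i$ and $\beta_i$ to $\mathrm{Gamma}(2)$ variables and subtract $2$. Identity (3) then holds with these multipliers, and the last term of (4) gains a factor $2$. Sections 4 and 5 go through with this factor, the limit being the centred Gaussian process determined by (7).
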